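\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ER}{E_{\mathrm{R}}}
\newcommand{\clspa}{\overline{\operatorname{span}}\,}

\begin{document}
\title[The weak Calkin algebra of Read's space]{A short proof of the
splitting theorem for the weak Calkin algebra of Read's Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10, 47L10; Secondary 46B10, 46M18}

\begin{abstract}
Building on Read's analysis of his Banach space~$\ER$, Laustsen and
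Skillicorn obtained a strongly split-exact sequence
\[ \{0\}\longrightarrow\W(\ER)\longrightarrow\B(\ER)\longrightarrow
\ell_2^\sim\longrightarrow\{0\}, \]
where $\ell_2^\sim$ denotes $\ell_2$ with the zero product and an
identity adjoined. We give a short proof of this theorem directly from
the definition of~$\ER$, assuming none of Read's lemmas. We view~$\ER$
as a space of sequences in a Hilbert space. One averaging estimate then
controls all operators on~$\ER$, and the splitting is obtained by
letting~$\ell_2^\sim$ act on sequences term by term.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}
\noindent
The first Banach space~$E$ whose algebra~$\B(E)$ of bounded operators
has a discontinuous derivation was found by Read~\cite{read} in 1989.
Johnson~\cite{johnson} had ruled out such behaviour whenever
$E\cong E\oplus E$. Read's space, denoted by~$\ER$, owes its derivation
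to the following result, in which~$\W(\ER)$ is the ideal of weakly
compact operators.

\begin{theorem}[Read]\label{thmRead}
The ideal $\W(\ER)$ has infinite codimension in~$\B(\ER)$, and there is
a closed ideal~$\mathscr{I}$ of codimension one such that
$\mathscr{I}^2\subseteq\W(\ER)\subseteq\mathscr{I}$.
\end{theorem}

Laustsen and Skillicorn \cite[Theorem~1.2]{LS} sharpened this as
follows. Let $\K$ be $\mathbb{R}$ or~$\mathbb{C}$, and let
$\ell_2^\sim=\ell_2\oplus\K1$ be the Banach algebra with identity~$1$
in which $\xi\eta=0$ and $\|\xi+\lambda1\|=\|\xi\|+|\lambda|$ for
$\xi,\eta\in\ell_2$ and $\lambda\in\K$.

\begin{theorem}[Laustsen and Skillicorn]\label{thmMain}
There are continuous algebra homomorphisms
$\psi\colon\B(\ER)\to\ell_2^\sim$ and $\rho\colon\ell_2^\sim\to\B(\ER)$
such that $\ker\psi=\W(\ER)$ and $\psi\circ\rho$ is the identity
on~$\ell_2^\sim$. In other words, the sequence
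\[ \{0\}\longrightarrow\W(\ER)\longrightarrow\B(\ER)
\overset{\psi}{\longrightarrow}\ell_2^\sim\longrightarrow\{0\} \]
is exact and splits strongly.
\end{theorem}

Theorem~\ref{thmRead} follows on setting
$\mathscr{I}=\psi^{-1}[\ell_2]$. Theorem~\ref{thmMain} has been applied
to extensions and homological bidimension~\cite{LS2,KLS}, to algebra
norms~\cite{AL}, and to factorization of the identity
operator~\cite{AHK}.

The only earlier proof that we know of is the one in~\cite{LS}, which
is expanded in \cite[Chapter~5]{skillicorn}. It has three stages. (We
follow~\cite{LS} for the definition of~$\ER$, including the correction
of a sign, and for the content and numbering of Read's lemmas.) First,
$\ER$ is a quotient~$Y/N$, and $\ER^{**}/\ER$ is identified with a
Hilbert space~$H$ by means of Read's description of the bipolar of~$N$
and his estimate for a quotient norm \cite[Lemmas~3.6.4 and~3.7]{read}.
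Second, Read's principal technical result \cite[Lemma~4.1]{read} is
quoted; it restricts the operators that $\B(\ER)$ can induce on~$H$.
Third, refining \cite[Lemma~4.2]{read}, operators are defined on~$Y$,
and separate calculations show that their products vanish, that they
preserve~$N$, and that they induce the correct operators on~$H$.

Our purpose is to give a simpler proof which covers all three stages,
including the parts quoted from Read. The starting point is that~$N$ is
the kernel of a projection onto~$H$ applied term by term, so that $\ER$
is a space of $H$-valued null sequences. This has three consequences.
\begin{itemize}
\item The quotient map $\ER^{**}\to H$ takes a sequence to its limit,
so the bipolar of~$N$ is never needed.
\item Read's Lemma~4.1 reduces to one inequality for scalar sequences,
which follows from averaging and the Cauchy--Schwarz inequality; see
Lemma~\ref{lemInv}.
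\item The map~$\rho$ is given by a termwise action. We need only check
that this action is bounded, because it is then automatically
multiplicative and a right inverse of~$\psi$.
\end{itemize}

Several ideas are inherited. The plan of using incomparable James-like
spaces to restrict the induced operators, and the configuration of
vectors that makes these restrictions sufficient, are Read's. Testing
an operator on a James-like space against oscillating sequences is a
standard device. Our map~$\rho$ is the one constructed in~\cite{LS},
and the decomposition~\eqref{eqLift} which bounds it comes from there.
The action of~$\B(E)$ on~$E^{**}/E$ is studied in~\cite{GST}, in
particular for $\ell_2$-sums of James spaces.

\section{Read's space as a sequence space and the proof of
Theorem~\ref{thmMain}}
\noindent
We first recall the James-like spaces and the definition of~$\ER$. We
then describe~$\ER$ and its bidual, establish the key lemma, and finish
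with the proof of the theorem.

Operators are bounded and linear, and inner products are linear in the
first variable. Besides elementary duality theory, we use two textbook
facts. An operator $T\in\B(E)$ is weakly compact if and only if
$T^{**}[E^{**}]\subseteq E$ \cite[Section~3.5]{megginson}. If every
bounded block sequence of a basis is weakly null, then the coordinate
functionals span a dense subspace of the dual \cite[Section~3.2]{AK}.

Let $A$ be a Banach space which contains no copy of~$c_0$ and has a
normalized, $1$-symmetric basis~$(e_k)$; thus the norm is invariant
under permutations of the coefficients and monotone in their moduli.
For a scalar sequence~$g$, put
\begin{equation}\label{eqJames}
\|g\|_{JA}=\sup\biggl\{\Bigl\|\sum_{r=1}^n|g(k_{r-1})-g(k_r)|^2e_r
\Bigr\|_A^{1/2}: n\in\N,\ 1\le k_0<\dots<k_n\biggr\}.
\end{equation}
The \emph{James-like space}~$JA$ is the Banach space of all $g\in c_0$
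with $\|g\|_{JA}<\infty$. (Read's formula has a further term
$|g(k_n)|^2e_{n+1}$. This makes no difference on~$c_0$, as one sees by
appending an index $k_{n+1}\to\infty$.) We also write~$e_k$ for the
unit vectors of~$JA$, and set $\sigma_m=e_1+\dots+e_m$ in either space.
Note that $\|\sigma_m\|_{JA}=1$, and that the functionals
$e_k^*\colon g\mapsto g(k)$ on~$JA$ have norm at most one.

The following lemma is known \cite[Section~2]{read} and goes back in
essence to James~\cite{james}; see also~\cite{LC}. We include a proof
for completeness.

\begin{lemma}\label{lemJames}
\textup{(i)} For $g\in JA$, the truncations
$P_mg=\sum_{k\le m}g(k)e_k$ converge to~$g$, and
$\|g-P_mg\|_{JA}\le2\|g\|_{JA}$.

\textup{(ii)} The sequence $(\sigma_m)$ has a weak$^*$ limit~$\Phi$ in
$(JA)^{**}$, and each $G\in(JA)^{**}$ has the form $g+\lambda\Phi$ with
$g\in JA$ and $|\lambda|\le\|G\|$.
\end{lemma}

\begin{proof}
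Let $g$ be any scalar sequence with $\|g\|_{JA}<\infty$, and put
$g^{(m)}(k)=g(\max\{k,m\})$. Then $\|g^{(m)}\|_{JA}$ is the
supremum~\eqref{eqJames} restricted to $k_0\ge m$, so it decreases
with~$m$. Suppose that it always exceeds some $\epsilon>0$.
Concatenating successive sets of indices which witness this, we obtain
disjointly supported vectors $z_j\in A$ with $\|z_j\|_A>\epsilon^2$ and
$\|z_1+\dots+z_t\|_A\le\|g\|_{JA}^2$ for all~$t$. By unconditionality
they span a copy of~$c_0$, a contradiction. Hence
$\|g^{(m)}\|_{JA}\to0$, and in particular $g$ is convergent. For
$g\in JA$, part~(i) now follows from $g-P_mg=g^{(m)}-g(m)\sigma_m$.

If $g_1,\dots,g_t\in JA$ are disjointly supported, then for any $k,l$
at most two of the differences $g_j(k)-g_j(l)$ are non-zero. The
triangle inequality in~$A$ therefore gives
$\|\sum_jg_j\|_{JA}^2\le2\sum_j\|g_j\|_{JA}^2$. Consequently bounded
block sequences are weakly null, so the~$e_k^*$ span a dense subspace
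of~$(JA)^*$, and thus $\Phi$ exists. Given $G\in(JA)^{**}$, Goldstine's
theorem shows that the supremum~\eqref{eqJames} for the sequence
$(\langle e_k^*,G\rangle)_k$ is at most~$\|G\|$. By the first paragraph
this sequence has a limit~$\lambda$, and $|\lambda|\le\|G\|$. Then
$g=(\langle e_k^*,G\rangle-\lambda)_k$ belongs to~$JA$, and
$G=g+\lambda\Phi$ because both sides agree on each~$e_k^*$.
\end{proof}

We now define Read's space. Consider the Hilbert space $\ell_2(\Gamma)$
with orthonormal basis
$\Gamma=\{b_0\}\cup\{\alpha_n,\beta_n,\gamma_n,\delta_n,x_n,y_n:n\in\N\}$.
Partition~$\Gamma$ into the \emph{classes}
\[ C_0=\{b_0\}\cup\{\beta_n:n\in\N\},\qquad
C_2=\{\gamma_n,\delta_n:n\in\N\},\qquad
\{\alpha_n\},\ \{x_n\},\ \{y_n\}\quad(n\in\N). \]
Read chooses for each class~$C$ a space~$B_C$, with the properties
required of~$A$ above, so that the family is \emph{incomparable}:
\begin{equation}\label{eqIncomp}
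\inf_{n\in\N}\frac{\|\sigma_n\|_{B_C}}{\inf_{D\ne C}\|\sigma_n\|_{B_D}}=0
\qquad\text{for each class }C.
\end{equation}
Our proof applies to every such choice. Put $J_b=JB_C$ for $b\in C$,
and let $Y=\bigl(\bigoplus_{b\in\Gamma}J_b\bigr)_{\ell_2}$. We regard
$u=(u_b)\in Y$ as the sequence of vectors
$u(k)=\sum_bu_b(k)b\in\ell_2(\Gamma)$. Then $\|u(k)\|\le\|u\|$, and
$u(k)\to0$ by dominated convergence.

For a scalar sequence~$g$ and a vector~$\eta$, write $g\otimes\eta$ for
the sequence $(g(k)\eta)_{k\in\N}$. Then
\begin{equation}\label{eqTensor}
\begin{aligned}
\|\sigma_m\otimes\eta\|_Y&=\|\eta\| &&(\eta\in\ell_2(\Gamma)),\\
\|g\otimes\eta\|_Y&=\|g\|_{JB_C}\|\eta\|\qquad
&&(g\in JB_C,\ \eta\in\ell_2(C)).
\end{aligned}
\end{equation}
Let $H=\clspa\{b_0,x_n,y_n:n\in\N\}$, and let $q$ be the projection of
$\ell_2(\Gamma)$ onto~$H$ given by
\begin{equation}\label{eqq}
q\alpha_n=x_n-y_n,\qquad q\beta_n=q\gamma_n=x_n+y_n,\qquad
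q\delta_n=2^{-n}b_0-(x_n-y_n).
\end{equation}
It is bounded because the vectors $x_n\pm y_n$ are orthogonal of
norm~$\sqrt2$ and $(2^{-n})\in\ell_2$. The non-zero vectors $b-qb$,
$b\in\Gamma$, are exactly those called
$\alpha_n',\beta_n',\gamma_n',\delta_n'$ in~\cite{read,LS}, so Read's
space is
\[ \ER=Y/N,\qquad\text{where}\quad
N=\clspa\{e_k\otimes(b-qb):k\in\N,\ b\in\Gamma\}. \]

For $u\in Y$, let $Qu$ be the $H$-valued null sequence $(qu(k))_k$.
Then $\ker Q=N$. Indeed, $\ker Q$ is closed and contains the generators
of~$N$. Conversely, if $Qu=0$, then $u(k)=\sum_bu_b(k)(b-qb)$, so
$e_k\otimes u(k)\in N$ for each~$k$; and $u=\sum_ke_k\otimes u(k)$
in~$Y$ by Lemma~\ref{lemJames}(i) and dominated convergence. We may
therefore identify~$\ER$ isometrically with the sequence space
\[ E=Q[Y],\qquad \|f\|=\inf\{\|u\|:u\in Y,\ Qu=f\}. \]
For $f=Qu$ and $\phi\in H^*$, the scalar sequence $\phi\circ f$ is
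given pointwise by
\begin{equation}\label{eqScalar}
\phi\circ f=\sum_{b\in\Gamma}\phi(qb)\,u_b.
\end{equation}

Next we describe~$E^{**}$. We have
$Y^{**}=\bigl(\bigoplus_bJ_b^{**}\bigr)_{\ell_2}$. For
$\eta\in\ell_2(\Gamma)$, the bounded sequence $(\sigma_m\otimes\eta)_m$
converges weak$^*$ to $(\eta_b\Phi)_b$, since it does so in each
summand. By Lemma~\ref{lemJames}(ii), each element of~$Y^{**}$ is the
sum of such a limit and an element of~$Y$. Now apply the
weak$^*$-continuous surjection $Q^{**}\colon Y^{**}\to E^{**}$. It
follows that, for $h\in H$, the sequence $(\sigma_m\otimes h)_m$ has a
weak$^*$ limit $\Phi\otimes h\in E^{**}$, and that each $F\in E^{**}$
has the form $f+\Phi\otimes h$ with $f\in E$ and $h\in H$. For
$\phi\in H^*$, the functionals $\phi_k\colon f\mapsto\phi(f(k))$ on~$E$
have norm at most $\|q\|\,\|\phi\|$, and
\[ \langle\phi_k,f+\Phi\otimes h\rangle=\phi(f(k))+\phi(h)
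\longrightarrow\phi(h)\qquad(k\to\infty). \]
Hence $L\colon f+\Phi\otimes h\mapsto h$ is a well-defined operator
from~$E^{**}$ onto~$H$ with kernel~$E$. The equation
$\Theta(T)L=LT^{**}$ thus defines a continuous algebra homomorphism
$\Theta\colon\B(E)\to\B(H)$ with $\ker\Theta=\W(E)$. Since
$\Theta(T)h=LT^{**}(\Phi\otimes h)$, we have
\begin{equation}\label{eqTheta}
\phi(\Theta(T)h)=\lim_{k\to\infty}\lim_{m\to\infty}
\phi_k\bigl(T(\sigma_m\otimes h)\bigr)\qquad(h\in H,\ \phi\in H^*).
\end{equation}

The next lemma is the only place where incomparability is used.

\begin{lemma}\label{lemInv}
For each $T\in\B(E)$ and each class~$C$, the subspace $\clspa q[C]$
of~$H$ is invariant under~$\Theta(T)$.
\end{lemma}

\begin{proof}
Let $h\in q[C]$, and let $\phi\in H^*$ vanish on~$q[C]$. It suffices to
show that the scalar $\theta=\phi(\Theta(T)h)$ is zero. Fix $n\in\N$,
and put $\mu=\|\sigma_n\|_{B_C}$ and
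$\nu=\inf_{D\ne C}\|\sigma_n\|_{B_D}$. Given natural numbers
$k_0<m_1<k_1<\dots<m_n<k_n$, define a seminorm on scalar sequences by
\[ p(g)=\Bigl(\frac1n\sum_{r=1}^n|g(k_{r-1})-g(k_r)|^2\Bigr)^{1/2}. \]
The average of the vector in~\eqref{eqJames} over the cyclic
permutations of its $n$ coefficients is $p(g)^2\sigma_n$. Hence
$p(g)^2\|\sigma_n\|_A\le\|g\|_{JA}^2$, and so
$p(g)\le\nu^{-1/2}\|g\|_{J_b}$ whenever $b\notin C$. Only these~$b$
contribute to~\eqref{eqScalar}. For $f=Qu$, the Cauchy--Schwarz
inequality therefore gives
\[ p(\phi\circ f)\le\sum_{b\notin C}|\phi(qb)|\,p(u_b)
\le\nu^{-1/2}\|\phi q\|\,\|u\|, \]
and taking the infimum over~$u$, we may replace $\|u\|$ by~$\|f\|$.

We apply this to $f=T(g\otimes h)$, where
$g=\sum_{s=1}^n(-1)^s\sigma_{m_s}$. The sequence~$g$ takes only the
values $0$ and~$(-1)^n$, and it changes value $n$ times, so
$\|g\|_{JB_C}^2\le\mu$. By~\eqref{eqTensor}, $\|f\|\le\|T\|\mu^{1/2}$,
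whence
\begin{equation}\label{eqKey}
p(\phi\circ f)\le\|\phi q\|\,\|T\|\,(\mu/\nu)^{1/2}.
\end{equation}

On the other hand, $\phi(f(k_r))=\sum_{s=1}^n(-1)^sa(m_s,k_r)$, where
$a(m,k)=\phi_k(T(\sigma_m\otimes h))$. Since $E$ consists of null
sequences, and by~\eqref{eqTheta},
\[ \lim_{k\to\infty}a(m,k)=0\quad(m\in\N)\qquad\text{and}\qquad
\lim_{k\to\infty}\lim_{m\to\infty}a(m,k)=\theta. \]
Let $k_n,m_n,k_{n-1},\dots,m_1,k_0$ tend to infinity one at a time, in
this order. The iterated limit of $a(m_s,k_r)$ is~$0$ if $s\le r$
and~$\theta$ if $s>r$. So the iterated limit of
$\phi(f(k_{r-1}))-\phi(f(k_r))$ is $(-1)^r\theta$, and~\eqref{eqKey}
becomes $|\theta|\le\|\phi q\|\,\|T\|\,(\mu/\nu)^{1/2}$. As $n$ was
arbitrary, \eqref{eqIncomp} shows that $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmMain}}]
For $\xi\in\ell_2$, put $\widehat\xi=\sum_n\xi_n(x_n+y_n)$, and define
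$\Upsilon\colon\ell_2^\sim\to\B(H)$ by
\[ \Upsilon(\xi+\lambda1)h=\lambda h+(h\,|\,b_0)\,\widehat\xi. \]
Since $\widehat\xi\perp b_0$, this is a continuous algebra
homomorphism, and evaluation at~$b_0$ shows that it is bounded below.

Let $T\in\B(E)$. We claim that $M=\Theta(T)$ lies in the range
of~$\Upsilon$. By Lemma~\ref{lemInv} for the singleton classes, each of
$x_n$, $y_n$ and $x_n-y_n$ is an eigenvector of~$M$, so the three share
an eigenvalue~$\lambda_n$. The lemma for~$C_0$ gives
$Mb_0=\lambda b_0+\widehat\xi$ for some $\lambda\in\K$ and
$\xi\in\ell_2$. Finally, the vector $w=b_0+\sum_n2^{-n-1}(x_n-y_n)$ is
orthogonal to~$q[C_2]$ by~\eqref{eqq}, so the lemma for~$C_2$ gives
\[ 0=(Mq\delta_n\,|\,w)
=\bigl(2^{-n}(\lambda b_0+\widehat\xi\,)-\lambda_n(x_n-y_n)\,\big|\,w\bigr)
=2^{-n}(\lambda-\lambda_n). \]
Thus $\lambda_n=\lambda$ for all~$n$, and $M=\Upsilon(\xi+\lambda1)$.
Consequently $\psi=\Upsilon^{-1}\circ\Theta$ is a continuous algebra
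homomorphism from~$\B(E)$ to~$\ell_2^\sim$ with kernel~$\W(E)$.

To define~$\rho$, let $\ell_2^\sim$ act term by term:
\[ (\rho(z)f)(k)=\Upsilon(z)\bigl(f(k)\bigr)\qquad
(z\in\ell_2^\sim,\ f\in E,\ k\in\N). \]
We check that this action is bounded on~$E$. For $f=Qu$,
equation~\eqref{eqScalar} shows that $(f(k)\,|\,b_0)=g_0(k)+g_2(k)$,
where $g_0=u_{b_0}\in JB_{C_0}$ and
$g_2=\sum_n2^{-n}u_{\delta_n}\in JB_{C_2}$ both have norm at
most~$\|u\|$. Hence, for $\xi\in\ell_2$,
\begin{equation}\label{eqLift}
\rho(\xi)f=(g_0+g_2)\otimes\widehat\xi
=Q\Bigl(g_0\otimes\sum_n\xi_n\beta_n+g_2\otimes\sum_n\xi_n\gamma_n\Bigr).
\end{equation}
By~\eqref{eqTensor}, this is an element of~$E$ of norm at most
$2\|\xi\|\,\|u\|$. As $\rho(1)$ is the identity, we conclude that
$\rho(z)\in\B(E)$ and $\|\rho(z)\|\le2\|z\|$ for all $z\in\ell_2^\sim$.

The map~$\rho$ is an algebra homomorphism because~$\Upsilon$ is.
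Moreover, $\rho(z)(\sigma_m\otimes h)=\sigma_m\otimes\Upsilon(z)h$, so
$\Theta(\rho(z))=\Upsilon(z)$ by~\eqref{eqTheta}; that is,
$\psi(\rho(z))=z$.
\end{proof}

\end{document}
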